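\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Lk}{\overline{\mathcal{L}}_m}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{\textbf{The rational homology of spaces of long links\\ in thickened manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Songhafouo Tsopm\'en\'e proved that the homology spectral sequence of the
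Munson--Voli\'c model for long links in $\R^d$, $d\geq4$, collapses rationally at the
$E^2$ page. We extend this theorem to long links in $M\times I$. Here $M$ is any formal,
simply connected, closed manifold of dimension at least $4$, possibly with one point
removed, or any smooth complex variety with pure cohomology. No assumption is made on
the tangent bundle. In the first case the theorem follows from an explicit cosimplicial
chain complex that computes the rational homology of the space of long links, whether
or not $M$ is formal. We also show that the collapse can fail when $M$ is not formal,
and that it can fail in a formal manifold that is not a product with an interval.
\end{abstract}

\section{Introduction}

Let $N$ be a connected smooth $d$-manifold with boundary, equipped with a nowhere zero
vector field $v$, and let $I=[0,1]$. Fix $m\geq1$ disjoint arcs in $N$, tangent to $v$
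and with ends on $\partial N$. A \emph{long link of $m$ strands} is an embedding
$f\colon\coprod_1^mI\hookrightarrow N$ that agrees with these arcs near the ends. The
\emph{space of long links modulo immersions} $\Lk(N)$ consists of such embeddings
together with a homotopy from $f'$ to $v\circ f$ through nowhere zero vector fields along
$f$, fixed near the ends. Our main case is
\[
N=M\times I,\qquad v=\partial/\partial t,\qquad \dim M=n=d-1,
\]
with the arcs $\{b_s\}\times I$ for distinct points $b_1,\dots,b_m\in M$. For
$M=\R^{d-1}$, the Smale--Hirsch theorem identifies $\Lk(N)$ with the space studied
in \cite{ST}.

We call $M$ \emph{admissible} if it is of one of the following three kinds. In each case
we attach to it a pair $(A,\Delta)$, called a \emph{model} of $M$. It consists of a finite
dimensional commutative differential graded algebra (cdga) $A$, with $A^0=\Q$ and
$A^1=0$, and a cocycle $\Delta\in(A\otimes A)^n$.
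\begin{enumerate}
\item[(i)] $M=\R^n$ with $n\geq3$. Then $A=\Q$ and $\Delta=0$.
\item[(ii)] $M$ is closed and simply connected, with $n\geq4$. Then $A$ is a Poincar\'e
duality model of $M$, which exists by \cite{LS1}, and $\Delta$ is its diagonal class.
\item[(iii)] $M$ is the complement of a point in a manifold as in (ii). Then $A$ is the
quotient of the model in (ii) by its part of degree $n$, and $\Delta$ is the image of the
diagonal class.
\end{enumerate}
We say that $M$ is \emph{formal} in case (i), and in cases (ii) and (iii) when the closed
manifold is rationally formal. We can then take $A=H^*(M;\Q)$. In all cases
$(\alpha\otimes1)\Delta=(1\otimes\alpha)\Delta$ for $\alpha\in A$, and exchanging the two
factors multiplies $\Delta$ by $(-1)^n$.

For a finite set $S$ and $a,b\in S$, write $\alpha_a$ and $\Delta_{ab}$ for the copies of
$\alpha$ and $\Delta$ in the indicated factors of $A^{\otimes S}$. Let $L_A(S)$ be the cdga
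generated over $A^{\otimes S}$ by cocycles $g_{ab}$ of degree $n$, for $a\neq b$, subject to
\begin{gather}
g_{ab}+(-1)^ng_{ba}=\Delta_{ab},\qquad(\alpha_a-\alpha_b)g_{ab}=0,\qquad g_{ab}g_{ba}=0,
\label{rel1}\\
g_{ab}g_{ac}=g_{ab}g_{bc}+g_{cb}g_{ac}\qquad(a,b,c\text{ distinct}).\label{rel2}
\end{gather}
The generator $g_{ab}$ stands for the condition that the point $a$ lies vertically above
the point $b$.

Put $S_q=\{1,\dots,q\}\times\{1,\dots,m\}$, and call $k$ the \emph{position} of $(k,s)$.
The algebras $L_A(S_q)$ form a simplicial cdga. The degeneracies insert an unused
position. To define the face $d_i$, for $0\leq i\leq q$, let $\phi$ lower by one all the
positions greater than $i$. Set $d_i\alpha_a=\alpha_{\phi(a)}$ if $\phi(a)\in S_{q-1}$, and
otherwise let $d_i\alpha_a$ be the degree zero part of $\alpha$. Set
\begin{equation}\label{faces}
d_ig_{ab}=
\begin{cases}
g_{\phi(a)\phi(b)}&\text{if $\phi(a),\phi(b)$ are distinct elements of $S_{q-1}$},\\
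d_i\Delta_{ab}&\text{otherwise, if $a$ has greater position than $b$},\\
0&\text{in the remaining cases}.
\end{cases}
\end{equation}
Let $L_*^\bullet(A)$ be the dual cosimplicial chain complex, and let $\Tot$ denote the
normalized total complex. Our first result says that this complex computes the homology
of the space of long links.

\begin{thm}\label{thm1}
Let $M$ be admissible, with model $(A,\Delta)$. For every $m\geq1$ there is a
quasi-isomorphism
\[
\Tot L_*^\bullet(A)\simeq C_*(\Lk(M\times I);\Q).
\]
\end{thm}

\begin{coro}
If $M$ is closed, simply connected and of dimension at least $4$, then the rational
homology of $\Lk(M\times I)$ depends only on $m$ and the rational homotopy type of $M$.
\end{coro}

Let $\K^\bullet=\K_m^\bullet(N)$ be the cosimplicial model for $\Lk(N)$ due to Sinha
\cite{Sin} and Munson--Voli\'c \cite{MV}, which we recall in Section~\ref{review}. We refer
to its homology Bousfield--Kan spectral sequence as the \emph{Munson--Voli\'c spectral
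sequence}. Our main result is the following.

\begin{thm}\label{thm2}
Let $M$ be admissible and formal. For every $m\geq1$, the Munson--Voli\'c spectral
sequence for long links in $M\times I$ collapses at the $E^2$ page rationally.
\end{thm}

Simply connected closed manifolds of dimension at most $6$ are formal \cite{NM}. So for
$d\leq7$ the theorem applies to every admissible $M$. For complex varieties we can also
drop the conditions on the fundamental group and on the dimension.

\begin{thm}\label{thm3}
Let $M$ be a connected smooth complex variety of positive dimension such that
$H^i(M;\Q)$ is pure of weight $i$ for all $i$. For every $m\geq1$, the Munson--Voli\'c
spectral sequence for long links in $M\times I$ collapses at the $E^2$ page rationally.
\end{thm}

This covers all smooth projective varieties, and in particular all closed orientable
surfaces. Theorem~\ref{thm3} makes no claim about convergence.

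The case $M=\R^{d-1}$ of Theorems~\ref{thm1} and~\ref{thm2} consists of the two main
theorems of Songhafouo Tsopm\'en\'e \cite{ST}. They settled a conjecture of
Munson--Voli\'c and extended the theorem of Lambrechts--Turchin--Voli\'c \cite{LTV} on
long knots. Later work allows more general sources \cite{STT,FTW,HE}, still with a
Euclidean target. For knots with $p$-local coefficients, Boavida de Brito and Horel
\cite{BH} show that many differentials vanish, while Marino and Salvatore \cite{MS} find a
nonzero one modulo $2$ for $d=3$. Abramyan and Willwacher \cite{AW} study the embedding
calculus of parallelized manifolds by means of graph complexes. As far as we know, the
collapse had been proved only for Euclidean targets.

The proof in \cite{ST} rests on the relative formality of the little disks operads. These
operads need not act on the configuration spaces of $M$, and our proof uses no operad
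action. We decompose the spaces of punctured links according to the heights of their
components. The pieces are configuration spaces of interval graphs in $M$, and they can be
built from the ordinary configuration spaces of $M$ using only the maps that forget
points. We then apply the Lambrechts--Stanley model \cite{LS2}, established by Idrissi
\cite{Idr} and Campos--Willwacher \cite{CW}.

Several ingredients have earlier counterparts. The cohomology of configuration spaces of
$M\times\R$ goes back to Cohen and Taylor \cite{CT}. The relations \eqref{rel1} and
\eqref{rel2} are analogues of those of Varchenko and Gelfand \cite{VG}. Real models for
these spaces, and similar deformations of the Arnold relation, appear in the work of
Campos, Idrissi, Lambrechts and Willwacher \cite{CILW}. Deducing a collapse from weights, as
we do for Theorem~\ref{thm3}, follows \cite{CH,BH}.

Our last result shows that two natural extensions of Theorem~\ref{thm2} are false.

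\begin{thm}\label{thm4}
The rational Munson--Voli\'c spectral sequence has a nonzero differential $d^2$ in each of
the following cases.
\begin{enumerate}
\item[(a)] $N=M\times I$ and $m\geq1$, for a certain simply connected closed $7$-manifold
$M$.
\item[(b)] $N$ is the disk bundle of $\mathcal O(1)\oplus\mathcal O(1)$ over
$\mathbb{CP}^2$, and $m=1$. This manifold is simply connected and formal as a space.
\end{enumerate}
\end{thm}

By (a), the range $d\leq7$ in which no formality hypothesis is needed does not extend to
$d=8$. We do not know whether the collapse for all $m$ forces an admissible manifold to be
formal, and we prove nothing about torsion.

\medskip
\noindent\textbf{Outline of the paper}
\begin{itemize}
\item[-] In Section~\ref{sec2} we recall the Munson--Voli\'c model. We then write the spaces
of punctured links in $M\times I$ as homotopy colimits of open subsets of powers of $M$
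(Proposition~\ref{hocolim}).
\item[-] In Section~\ref{sec3} we compute the forms on these homotopy colimits
(Proposition~\ref{cube}) and prove Theorem~\ref{thm1}.
\item[-] In Section~\ref{sec4} we prove Theorem~\ref{thm2}, and in Section~\ref{sec5} we
prove Theorem~\ref{thm3}.
\item[-] In Section~\ref{sec6} we exhibit the differentials of Theorem~\ref{thm4}.
\end{itemize}

\section{A decomposition of the spaces of punctured links}\label{sec2}

We write $\Conf(S,M)$ for the space of injections of a finite set $S$ into $M$. In this
section $M$ is a connected oriented manifold without boundary, of dimension $n\geq2$ and
with finite dimensional cohomology.

\subsection{Review of the Munson--Voli\'c model}\label{review}

The space $\K^q$ is a compactification of the diagonals of $\Conf(S_q,N)$, and has the same
homotopy type. The codegeneracies forget the $m$ points at one position. The inner cofaces
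double these points in the direction $v$, and the outer cofaces insert the endpoints of
the arcs. In \cite{Sin,MV} each point also carries a unit tangent vector. Our $\K^\bullet$
is the homotopy pullback in which this vector is given by $v$.

Fix $q$, and choose open intervals $J_0<\dots<J_q$ with disjoint closures in $(0,1)$. For a
nonempty subset $T\subseteq\{0,\dots,q\}$ put
\[
U_T=\coprod_1^m\Big(I\setminus\bigcup_{i\in T}J_i\Big).
\]
It has $m$ \emph{bottom} components, which contain $0$, and $m$ \emph{top} components,
which contain $1$. The other components are called \emph{free}, and they are indexed by
$S_{|T|-1}$. Let $F(T)$ be defined like $\Lk(N)$, with $U_T$ as the source. Restriction
makes $F$ a covariant functor on the punctured cube, that is, the poset of nonempty $T$.

We use the following results \cite{Sin,MV}. The second depends on the convergence of
embedding calculus \cite{GW,GK}. The comparison maps are given by evaluating an embedding
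and its unit tangent vector, so they pass to the homotopy pullback above.
\begin{enumerate}
\item[(M1)] The diagram $F$ is weakly equivalent to $T\mapsto\K^{|T|-1}$. For any
cosimplicial space or chain complex $Z^\bullet$, the homotopy limit of
$T\mapsto Z^{|T|-1}$ is the partial homotopy totalization $\Tot_qZ^\bullet$.
\item[(M2)] For $d\geq4$, the homotopy totalization of $\K^\bullet$ is weakly equivalent to
$\Lk(N)$.
\end{enumerate}

\begin{lem}\label{gen}
For $|S|\geq2$, the algebra $H^*(\Conf(S,M\times\R);\Q)$ is generated by classes pulled
back from the factors $M$, together with classes of degree $n$ pulled back from the spaces
$\Conf(\{a,b\},M\times\R)$.
\end{lem}

\begin{proof}
The configurations in which $a$ lies vertically above $b$ form a closed cooriented
submanifold of codimension $n$, so they define a class of degree $n$. Consider the
fibration that forgets $a$. Its fiber is $M\times\R$ with finitely many points removed. The
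cohomology of the fiber is the sum of $H^*(M)$ and the span of the classes dual to the
upward rays from these points. The Leray--Hirsch theorem and induction on $|S|$ give the
result.
\end{proof}

\begin{prop}\label{conv}
If $M$ is simply connected and $n\geq3$, then in each degree the homology of
$\Lk(M\times I)$ is isomorphic to that of $\Tot_qC_*(\K^\bullet)$ for all large $q$, with
rational coefficients.
\end{prop}

\begin{proof}
The spaces $\K^q$ are simply connected. A monomial in the generators of Lemma~\ref{gen} is
degenerate unless it involves all $q$ positions, and in that case its degree is at least
$3q/2$. With this vanishing line, Bousfield's convergence theorem \cite{Bou} applies. Now
use (M2).
\end{proof}

\subsection{Vertical links and interval graphs}

From here to the end of Section~\ref{sec5} we take $N=M\times I$. Let $B$ be the set of
endpoints of $J_0,\dots,J_q$ on all $m$ strands. It is contained in every $U_T$.

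A function $h\colon B\to(0,1)$ induces a total preorder $\sigma_h$ on $B$. For total
preorders, write $\sigma\leq\tau$ if every strict inequality of $\sigma$ also holds in
$\tau$. Suppose that $h$ is strictly increasing along each component of $U_T$. To a
component $a$ we assign the smallest closed interval containing $h(a\cap B)$, extended to
$0$ if $a$ is a bottom component and to $1$ if it is a top component. Two components may
\emph{overlap}, meaning that their intervals meet. Otherwise one is \emph{above} the other.
These relations depend only on $\sigma=\sigma_h$.

\begin{defn}
Let $\Gamma(T,\sigma)$ be the graph whose vertices are the components of $U_T$, with an
edge between any two that overlap. Let $\Po(T)$ be the poset of total preorders $\sigma$ on
$B$ that are strictly increasing along the components of $U_T$, and for which no path in
$\Gamma(T,\sigma)$ joins a bottom component to a top component.
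\end{defn}

The bottom components form a clique of $\Gamma(T,\sigma)$, and so do the top components.
Suppose that $\sigma\in\Po(T)$, $T\subseteq T'$ and $\sigma\leq\sigma'$. Then
$\sigma'\in\Po(T')$, and the inclusion $U_{T'}\subseteq U_T$ induces a graph homomorphism
\begin{equation}\label{hom}
\Gamma(T',\sigma')\longrightarrow\Gamma(T,\sigma).
\end{equation}
Indeed, two pieces of one component of $U_T$ never overlap. So overlapping components of
$U_{T'}$ lie in distinct components of $U_T$, and these overlap too.

For a graph $\Gamma$ with vertex set $V$, let $\Conf(\Gamma)\subseteq M^V$ be the set where
adjacent vertices have different coordinates. It is contravariant in graph homomorphisms.
Let $Y(T,\sigma)$ be the subspace of $\Conf(\Gamma(T,\sigma))$ where the bottom and top
components of the $s$th strand have coordinate $b_s$, for each $s$. By \eqref{hom}, $Y$ is
covariant in both variables.

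\begin{prop}\label{hocolim}
There is a chain of weak equivalences, natural in $T$,
\[
F(T)\simeq\hocolim_{\sigma\in\Po(T)}Y(T,\sigma).
\]
\end{prop}

\begin{proof}
Let $X(T)$ be the space of pairs $(h,x)$ with $\sigma_h\in\Po(T)$ and $x\in Y(T,\sigma_h)$.
Consider the embeddings of $U_T$ that are constant in $M$ on each component, have positive
derivative in $I$, and do not project onto $I$. With the linear homotopy from $f'$ to $v$,
they form a subfunctor $F^v(T)\subseteq F(T)$. Recording the coordinates in $M$ and the
heights of the points of $B$ defines a natural map $F^v(T)\to X(T)$. It has a section and
convex fibers, so it is a homotopy equivalence.

Evaluation at the first point of each free component maps $F(T)$ and $X(T)$ compatibly to
$\Conf(S_{|T|-1},M\times(0,1))$. The first map is the standard equivalence behind (M1). To
treat the second, shrink all the intervals by a common factor: the free ones towards their
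lowest points, and the others towards $0$ or $1$. This deformation stays in $X(T)$, and
over a given configuration all sufficiently small lengths are allowed. So the second map is
a homotopy equivalence as well. Hence $F(T)\simeq X(T)$ naturally in $T$.

For $\tau\in\Po(T)$, the set $O_\tau=\{h:\sigma_h\geq\tau\}$ is nonempty, open and convex.
The sets
\begin{equation}\label{cover}
O_\tau\times Y(T,\sigma),\qquad\sigma\leq\tau\text{ in }\Po(T),
\end{equation}
are open in $X(T)$. They form a diagram over the poset of intervals $[\sigma,\tau]$ of
$\Po(T)$, ordered by reverse inclusion. Recall that the poset of intervals of a poset has
the same homotopy type as the poset itself.

The intervals whose open set contains a given point $(h,x)$ are the intervals of the poset
$\{\sigma\leq\sigma_h:x\in Y(T,\sigma)\}$. This poset has the greatest element $\sigma_h$, so
these intervals form a contractible poset. By \cite[Theorem A.3.1]{Lur}, this property
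implies that $X(T)$ is the homotopy colimit of the sets \eqref{cover}. We may discard the
contractible factors $O_\tau$. Finally, the functor $[\sigma,\tau]\mapsto\sigma$ is homotopy
cofinal, because the intervals with $\sigma\geq\sigma_0$ are the intervals of a poset with a
least element. Each of these steps is natural in $T$.
\end{proof}

\section{A cosimplicial model for the singular chain complex}\label{sec3}

The goal of this section is to prove Theorem~\ref{thm1}. Let $M$ be admissible. We extend
scalars to $\R$, and write $\Omega$ for the functor of piecewise polynomial forms with real
coefficients.

For a graph $\Gamma$ with vertex set $V$, let $G(\Gamma)$ be the cdga generated over
$A^{\otimes V}$ by elements $\omega_{ab}=(-1)^n\omega_{ba}$ of degree $n-1$, one for each
edge, with $d\omega_{ab}=\Delta_{ab}$. The relations are
\[
\omega_{ab}^2=0,\qquad(\alpha_a-\alpha_b)\omega_{ab}=0,\qquad
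\omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}=0,
\]
where the last one, the Arnold relation, is imposed for each triangle of $\Gamma$. When
$\Gamma$ is the complete graph on $S$ we write $G(S)$. This is the Lambrechts--Stanley
algebra \cite{LS2}. Its standard basis gives an isomorphism of graded $G(S)$-modules
\begin{equation}\label{free}
G(S\sqcup\{c\})\cong G(S)\otimes\Big(A\oplus\bigoplus_{a\in S}\R\,\omega_{ac}\Big),
\end{equation}
which exhibits $G(S\sqcup\{c\})$ as a semifree $G(S)$-module.

\begin{thm}[\cite{LV,Idr,CW}]\label{LS}
The cdgas $G(S)$ and $\Omega(\Conf(S,M))$ are connected by quasi-isomorphisms that are
natural for injections of finite sets.
\end{thm}

We explain how to read this statement from the references. In case (i) it is part of the
formality of the little disks operad with its operation of arity zero \cite{LV}. In case
(ii) it is the main theorem of \cite{Idr}; see also \cite{CW}. The intermediate algebras
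there consist of graphs with external vertex set $S$, and injections act by adding isolated
external vertices. The algebraic maps in the chain commute with this operation. So does
the configuration space integral, by the pullback formula for fiber integration. No framing
is needed for this. In case (iii), apply case (ii) to $S\sqcup\{*\}$ and pass to the fiber
of the projection to the coordinate $*$. This replaces the algebra by its tensor product
with $\R$ over the factor indexed by $*$. Setting the $\omega_{*a}$ and the top degree
classes to zero gives a natural map from the result to $G(S)$. It is a quasi-isomorphism by
\eqref{free} and induction, since $d\omega_{*a}$ is now the top class in the factor $a$, up
to sign.

Let $G(T,\sigma)$ be the quotient of $G(\Gamma(T,\sigma))$ by the following generators: the
positive degree elements $\alpha_a$ for which $a$ is not free, and the $\omega_{ab}$ for which
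neither $a$ nor $b$ is free.

\begin{lem}\label{chordal}
The diagrams of cdgas $G(T,\sigma)$ and $\Omega(Y(T,\sigma))$ are weakly equivalent.
\end{lem}

\begin{proof}
The graphs $\Gamma(T,\sigma)$ are intersection graphs of intervals, so they are chordal.
Recall that a vertex is called simplicial if its neighbors form a clique. By Dirac's lemma,
a chordal graph is either complete or has two nonadjacent simplicial vertices.

For any graph $\Gamma$ there are natural maps
\begin{equation}\label{kan}
\hocolim_SG(S)\longrightarrow G(\Gamma),\qquad
\hocolim_S\Omega(\Conf(S,M))\longrightarrow\Omega(\Conf(\Gamma)),
\end{equation}
where $S$ runs over the cliques of $\Gamma$, including the empty one, and the homotopy
colimits are taken in cdgas. They are natural in $\Gamma$ because a graph homomorphism is
injective on cliques. Their sources are naturally equivalent by Theorem~\ref{LS}. We show by
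induction that both maps are equivalences for chordal $\Gamma$.

Let $c$ be a simplicial vertex, with set of neighbors $S$. Every clique of $\Gamma$ is a
clique of $\Gamma-c$ or a subset of $S\cup\{c\}$, and those that are both are the subsets of
$S$. So each homotopy colimit in \eqref{kan} is the corresponding homotopy pushout. On the
other side we have
\begin{align*}
G(\Gamma)&=G(\Gamma-c)\otimes_{G(S)}G(S\cup\{c\}),\\
\Conf(\Gamma)&=\Conf(\Gamma-c)\times_{\Conf(S,M)}\Conf(S\cup\{c\},M).
\end{align*}
The first is a homotopy pushout by \eqref{free}. The second is the pullback of a fibration
of finite type over a simply connected base, so $\Omega$ sends it to a homotopy pushout by
the Eilenberg--Moore theorem. This completes the induction.

Now let $\Gamma=\Gamma(T,\sigma)$. The bottom and top cliques lie in different connected
components. Applying Dirac's lemma in each connected component, we can remove all the free
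vertices one at a time, each being simplicial when it is removed. Thus
$\Conf(\Gamma)\to\Conf(S_1,M)^2$ is a fibration with fiber $Y(T,\sigma)$, and $G(\Gamma)$ is
semifree over $G(S_1)^{\otimes2}$. The maps \eqref{hom} fix these two cliques. The
augmentation of the connected cdga $G(S_1)^{\otimes2}$ is unique. A last application of the
Eilenberg--Moore theorem therefore identifies $\Omega(Y(T,\sigma))$ naturally with
$G(\Gamma)\otimes_{G(S_1)^{\otimes2}}\R=G(T,\sigma)$.
\end{proof}

Let $\C(T)$ be the Thom--Sullivan model for the homotopy limit of the cdgas $G(T,\sigma)$.
An element assigns to each simplex $\sigma_0<\dots<\sigma_k$ of the nerve of $\Po(T)$ a
polynomial form on that simplex with values in $G(T,\sigma_0)$, compatibly with faces. By
Proposition~\ref{hocolim} and Lemma~\ref{chordal},
\begin{equation}\label{forms}
\C(T)\simeq\Omega(F(T))\qquad\text{as diagrams of cdgas.}
\end{equation}

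Write the differential of $\C(T)$ as $d_A+D$, where $d_A$ comes from $A$. The part $D$ is the
sum of the de Rham differential on the simplices and the derivation
$\omega_{ab}\mapsto\Delta_{ab}$. Define the \emph{auxiliary degree} of a monomial to be its
form degree minus its number of factors $\omega$. It is bounded, it is preserved by $d_A$,
and $D$ raises it by one. We will compute the $D$-cohomology $H_D(T)$ of $\C(T)$.

Let $a\neq b$ be components of $U_T$. Call a function $\rho\colon\Po(T)\to\R$ a \emph{step
function for $(a,b)$} if it equals $1$ where $a$ is above $b$, and $0$ where $b$ is above $a$.
Extend it linearly over the nerve and put
\[
\gamma(\rho)=\rho\,\Delta_{ab}+d\rho\;\omega_{ab}\in\C(T).
\]
This is well defined: if $a$ and $b$ do not overlap for $\sigma_0$, then $\rho$ is constant
on the simplex $\sigma_0<\dots<\sigma_k$. The element $\gamma(\rho)$ has auxiliary degree zero
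and is killed by $D$ and $d_A$. For two step functions we have
$\gamma(\rho)-\gamma(\rho')=D((\rho-\rho')\omega_{ab})$. So we obtain a class
$\gamma_{ab}\in H_D(T)$ that does not depend on $\rho$.

\begin{lem}\label{relations}
The assignment $g_{ab}\mapsto\gamma_{ab}$ defines a map of cdgas
$L_A(S_{|T|-1})\to(H_D(T),d_A)$. The maps induced by inclusions $T\subset T'$ are given on
the classes $\gamma_{ab}$ by the formula \eqref{faces}.
\end{lem}

\begin{proof}
If $\rho$ is a step function for $(a,b)$, then $1-\rho$ is one for $(b,a)$. This gives the
first relation in \eqref{rel1}, and the second is clear. For the third, let $\rho_{ab}$ be $1$
if the lowest point of $a$ is strictly higher than that of $b$, and $0$ otherwise. Strict
inequalities persist along a chain $\sigma_0<\dots<\sigma_k$. So on each simplex one of
$\rho_{ab}$, $\rho_{ba}$ vanishes identically, and $\gamma_{ab}\gamma_{ba}=0$.

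For \eqref{rel2}, note that
$\Delta_{ab}\Delta_{ac}=\Delta_{ab}\Delta_{bc}=\Delta_{cb}\Delta_{ac}$. For $\sigma\in\Po(T)$,
let $E$ be the set of edges of $\Gamma(T,\sigma)$ within $\{a,b,c\}$. Form a three-term
complex $W(\sigma)$ from the following formal symbols:
\begin{itemize}
\item the products $\omega_e\omega_{e'}$ for distinct $e,e'\in E$, modulo graded commutativity
and the Arnold relation;
\item one symbol $\omega_e\Delta$ for each $e\in E$, standing for $\omega_e$ times a diagonal
class that joins $e$ to the third vertex;
\item one symbol $\Delta\Delta$, standing for $\Delta_{ab}\Delta_{ac}$.
\end{itemize}
The differential is given by $\omega\mapsto\Delta$, and there is a natural map
$W(\sigma)\to G(T,\sigma)$. For $|E|=1,2,3$ the terms have dimensions $(0,1,1)$, $(1,2,1)$ and
$(2,3,1)$, and the complex is exact. For $E=\emptyset$ it is $\R$. So the Thom--Sullivan
complex of $W$ projects quasi-isomorphically onto the forms on the nerve of the subposet $Z$
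where $E=\emptyset$.

The difference between the two sides of \eqref{rel2}, written with the elements
$\gamma(\rho)$, is the image of a cocycle in this Thom--Sullivan complex. Its projection is
the function
\[
\rho_{ab}\rho_{ac}-\rho_{ab}\rho_{bc}-\rho_{cb}\rho_{ac}
\]
on $Z$. There the three components are totally ordered by height, and $a$ is the highest
exactly when the order is $a>b>c$ or $a>c>b$. So the function vanishes, the cocycle is exact,
and \eqref{rel2} holds in $H_D(T)$.

Finally let $T'$ be obtained from $T$ by adding one element. Let $a,b$ be free components of
$U_{T'}$, and let $\phi(a),\phi(b)$ be the components of $U_T$ containing them. If
$\phi(a)=\phi(b)$, a step function for $(a,b)$ is constant on $\Po(T)$. Its value is $1$ if $a$
has the greater position and $0$ otherwise. If $\phi(a)\neq\phi(b)$, it restricts to a step
function for $(\phi(a),\phi(b))$, so $\gamma_{ab}$ maps to $\gamma_{\phi(a)\phi(b)}$. A bottom
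component is never above another component, and no component is above a top component. So if
$\phi(a)$ or $\phi(b)$ is not free, we may use a constant step function. The resulting values
are those of \eqref{faces}.
\end{proof}

\begin{lem}\label{iso}
The map $L_A(S_{|T|-1})\to H_D(T)$ is an isomorphism. In particular $H_D(T)$ is concentrated
in auxiliary degree zero.
\end{lem}

\begin{proof}
Write $S=S_{|T|-1}$. The statement does not involve $d_A$. We prove it in three steps.

\emph{Step 1: $A=\R$ and $\Delta=0$.} By \eqref{forms} for $M=\R^n$, the algebra $H_D(T)$ is
isomorphic to $H^*(\Conf(S,\R^{n+1}))$. Here \eqref{rel1} and \eqref{rel2} are the
Arnold--Cohen presentation of this same algebra. It is generated in degree $n$, where its
dimension is $\binom{|S|}{2}$. So it suffices to show that the $\gamma_{ab}$, one for each
unordered pair, are linearly independent.

Identify all the bottom and top components with one element $*$. A monomial in the $\omega$'s
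then determines a partition $\lambda$ of $S\sqcup\{*\}$, by taking connected components. The
relations are homogeneous for this grading, so $\C(T)$ is a direct sum of complexes
$\C(T)_\lambda$. Different unordered pairs give classes in different summands, so it remains
to see that $\gamma_{ab}\neq0$.

A primitive of $d\rho\,\omega_{ab}$ in its summand has the form $f\omega_{ab}$, where $f$ is a
function on the nerve that vanishes wherever $a$ and $b$ do not overlap. The nerve is
connected, by Proposition~\ref{hocolim} and the connectedness of $F(T)$. Hence $\rho-f$ is
constant. But it equals $1$ where $a$ is above $b$ and $0$ where $b$ is above $a$, and both
cases occur. So there is no primitive.

\emph{Step 2: $A$ is arbitrary and $\Delta=0$.} Both sides are still graded by the partitions
$\lambda$. On each side the summand of $\lambda$ is the corresponding summand of Step 1,
tensored with one copy of $A$ for each block that does not contain $*$. The map respects
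these descriptions, so it is an isomorphism.

\emph{Step 3: the general case.} Filter $\C(T)$ by the number of factors $\omega$, and
$L_A(S)$ by the number of factors $g$. Let $L^0$ denote the algebra $L_A(S)$ formed with
$\Delta=0$. By Step 2, the first page of the spectral sequence of $(\C(T),D)$ is $L^0$. It is
concentrated in auxiliary degree zero, so the spectral sequence degenerates and
$\operatorname{gr}H_D(T)\cong L^0$. The leading terms of \eqref{rel1} and \eqref{rel2} give a
surjection $L^0\to\operatorname{gr}L_A(S)$. Its composite with
$\operatorname{gr}L_A(S)\to\operatorname{gr}H_D(T)$ is the isomorphism just found. So both maps
are isomorphisms, and the lemma follows since the filtrations are finite.
\end{proof}

Lemmas~\ref{relations} and~\ref{iso} also confirm that the faces \eqref{faces} respect the
relations of $L_A$. The simplicial identities can be checked on generators.

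\begin{prop}\label{cube}
For every $q$, the punctured cubes of real cdgas
\[
T\mapsto\Omega(\K^{|T|-1})\qquad\text{and}\qquad T\mapsto L_A(S_{|T|-1})
\]
are weakly equivalent.
\end{prop}

\begin{proof}
Let $\C'(T)\subseteq\C(T)$ be the sum of the part of negative auxiliary degree and the kernel
of $D$ in auxiliary degree zero. It is a sub-cdga, and there are natural maps of cdgas
\[
\C(T)\longleftarrow\C'(T)\longrightarrow H_D(T).
\]
By Lemma~\ref{iso} both induce isomorphisms on $D$-cohomology. The auxiliary degree is bounded,
so both are quasi-isomorphisms. Now apply Lemma~\ref{relations}, \eqref{forms} and (M1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Dualize Proposition~\ref{cube} and take homotopy limits. By (M1) we obtain
\[
\Tot_qC_*(\K^\bullet;\R)\simeq\Tot_qL_*^\bullet(A)\otimes\R
\]
for every $q$. Fix a degree and let $q$ be large. The left side computes the homology of
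$\Lk(M\times I)$ in that degree, by Proposition~\ref{conv}. The right side computes that of
$\Tot L_*^\bullet(A)\otimes\R$, because a nondegenerate monomial in $L_A(S_k)$ has degree at
least $3k/2$. So the two rational chain complexes in the theorem have the same finite Betti
numbers, and are therefore quasi-isomorphic.
\end{proof}

\section{Collapsing of the Munson--Voli\'c spectral sequence}\label{sec4}

Recall that a diagram of chain complexes is \emph{formal} if it is weakly equivalent to its
homology.

\begin{lem}\label{collapse}
Let $Z^\bullet$ be a cosimplicial chain complex over a field, with each $H_*(Z^k)$ finite
dimensional. Suppose that for every $q$ the punctured cube $T\mapsto Z^{|T|-1}$ is formal.
Then the spectral sequence of $Z^\bullet$ collapses at the $E^2$ page.
\end{lem}

\begin{proof}
By (M1), $\Tot_qZ^\bullet\simeq\Tot_qH_*(Z^\bullet)$. The homology of the right side is the $E^2$
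page of the spectral sequence of the left side. So this finite dimensional page has the same
dimension as the abutment, and the truncated spectral sequence collapses.

The map from the spectral sequence of $Z^\bullet$ to the truncated one is an isomorphism on
$E^2$ in cosimplicial degrees less than $q$. Suppose that $d^r\neq0$, with $r\geq2$ minimal, and
take $q$ larger than the cosimplicial degree of the target of a nonzero differential. This
differential remains nonzero in the truncated spectral sequence, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $A=H^*(M;\Q)$. Then each $L_A(S)$ has zero differential, so Proposition~\ref{cube} shows
that the punctured cubes $T\mapsto C_*(\K^{|T|-1};\R)$ are formal. By Lemma~\ref{collapse} the
real spectral sequence collapses at $E^2$. It is obtained from the rational one by extension
of scalars, so the rational one collapses too.
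\end{proof}

\section{Long links in thickened complex varieties}\label{sec5}

Let $M$ be as in Theorem~\ref{thm3}, of real dimension $n$. We use the following theorem of
Cirici and Horel \cite{CH}. The functor $C_*(-;\Q)$, from complex varieties to the derived
$\infty$-category of $\Q$, lifts to a symmetric monoidal functor to complexes with an extra
grading, called the weight. The lift factors through mixed Hodge complexes, and on homology the
grading splits the weight filtration. We call a weight graded complex \emph{pure} if its $i$th
cohomology has weight $i$ for all $i$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
The spaces $Y(T,\sigma)$ are Zariski open subsets of powers of $M$, and the maps between them
are algebraic. By Proposition~\ref{hocolim}, the diagram $T\mapsto C_*(F(T);\Q)$ lifts to weight
graded complexes. The grading is compatible with cup products, since the diagonal maps are
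algebraic. We claim that each of these complexes is pure.

If $U_T$ has no free component, then $F(T)$ is weakly contractible. If it has one, the projection
to $M$ is an equivalence and respects weights. Otherwise let $a\neq b$ be free components, and
let $P$ be the homotopy pushout of
\[
M^2\longleftarrow\Conf(\{a,b\},M)\longrightarrow M^2.
\]
Then $P\simeq\Conf(\{a,b\},M\times(0,1))$. Indeed, the latter space is the union of the open set
where $b$ is not vertically above $a$ and the open set where $a$ is not vertically above $b$.
Each of them projects to $M^2$ by a homotopy equivalence, and their intersection is
$\Conf(\{a,b\},M)\times(0,1)^2$.

Send $\sigma\in\Po(T)$ to the left, middle or right term of the pushout according as $a$ is above
$b$, overlaps $b$, or is below $b$. Projection to the coordinates $a$ and $b$ is then a map of
diagrams of varieties. So the induced map $F(T)\to P$ respects weights. The open set
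\eqref{cover} maps to the first open set above, to the intersection, or to the second, in these
three cases. Hence $F(T)\to P$ is the map that forgets all points other than $a$ and $b$.

By Lemma~\ref{gen}, the images of $H^*(P)$ for all pairs $a,b$ generate $H^*(F(T))$. So it
suffices to show that $P$ is pure. One copy of $M^2$ is a retract of $P$, and the relative
cohomology is
\[
H^i(M^2,\Conf(\{a,b\},M))\cong H^{i-n}(M)(-n/2).
\]
This group and $H^i(M^2)$ are both pure of weight $i$. The claim follows.

Thus the punctured cube $T\mapsto C_*(F(T);\Q)$ is a direct sum of diagrams, one for each weight,
and each has homology in a single degree. Such a diagram is formal, by truncation. We conclude
by (M1) and Lemma~\ref{collapse}.
\end{proof}

\section{Two nonzero differentials}\label{sec6}

In this section we prove Theorem~\ref{thm4}. We work with the dual spectral sequence, whose term
$E_1^{q,i}$ is the normalization of $H^i(\K^q;\Q)$. We write $\partial=\sum(-1)^id_i$ for the
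simplicial differential. For a form or class $\alpha$ on $\K^1$, we write $\alpha_k$ for its
pullback along the projection $\K^q\to\K^1$ to the $k$th position.

\begin{proof}[Proof of Theorem~\ref{thm4}(a)]
Let $M$ be the total space of an $S^3$-bundle over $S^2\times S^2$ with nonzero rational Euler
class. Its minimal model is $\Lambda(a,b,u,w,z)$, where
\[
|a|=|b|=2,\qquad du=a^2,\qquad dw=ab,\qquad dz=b^2.
\]
So $H^3(M)=H^4(M)=0$, and the cocycle $aw-bu$ is nonzero in $H^5(M)$.

Since $d=8$, the maps $\K^q\to M^{mq}$ are isomorphisms on cohomology in degrees at most $6$. Hence
$E_2^{1,5}$ is the space of indecomposables in $H^5(M^m)$. Regard $a,b,u,w$ as forms on $\K^1$ by
means of the first strand. Then
\[
\partial(a_1a_2b_3)=-a_1^2b_2+a_1(ab)_2=d(a_1w_2-u_1b_2),\qquad
\partial(a_1w_2-u_1b_2)=-(aw-bu).
\]
So $d_2$ sends the class of $a_1a_2b_3$ in $E_2^{3,6}$ to $\pm[aw-bu]$. This class is
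indecomposable, because $H^1(M^m)=H^3(M^m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}(b)]
The $8$-manifold $N$ is homotopy equivalent to $\mathbb{CP}^2$, so it is formal and has a nowhere
zero vector field $v$. Any choice of $v$ will do. Choose a closed form $x$ on $\K^1\simeq N$ that
generates $H^2$, put $y=x^2$, and choose $z$ with $dz=x^3$.

The Euler class of $\mathcal O(1)\oplus\mathcal O(1)$ is $[y]$. So the Thom class of the diagonal
maps to $[y]\otimes[y]\neq0$ in $H^8(N\times N)$. Hence there is a $7$-form $\varphi$ on $\K^2$
with $d\varphi=y_1y_2$, and its integral over a sphere linking the diagonal is nonzero. On $\K^3$
put
\[
\beta=-z_1x_2x_3+x_1z_2x_3-x_1\varphi_{23}.
\]
Then
\[
\partial(x_1y_2x_3x_4)=-x_1^3x_2x_3+x_1x_2^3x_3-x_1y_2y_3=d\beta,\qquad
\partial\beta=x_1\varphi+\xi,
\]
where $\xi$ is pulled back from $\K^1\times\K^1$. Indeed, $d_1$ is the only face that sends
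$x_1\varphi_{23}$ to a form that is not of this kind.

The closed $9$-form $\partial\beta$ is not exact. To see this, integrate it over the bundle of
infinitesimal linking spheres in $\K^2$ above a projective line in $\mathbb{CP}^2\subset N$. The
form $\xi$ contributes zero, because this cycle maps to a $2$-dimensional subspace of
$\K^1\times\K^1$. The contribution of $x_1\varphi$ is nonzero.

It remains to check that $[\partial\beta]$ is nonzero in $E_2^{2,9}$. It is not degenerate, since
$H^9(\K^1)=0$. The three diagonals of $N^3$ have codimension $8$ and meet in codimension $16$. So
there is an exact sequence
\[
0=H^9(N^3)\longrightarrow H^9(\K^3)\longrightarrow\bigoplus_{a<b}H^2(N^2)\longrightarrow H^{10}(N^3).
\]
Let $c$ be the index other than $a$ and $b$. The summand of $a<b$ has basis $x_a,x_c$, and the last
map multiplies by $y_ay_b$. It kills $x_a$, and the three classes $x_cy_ay_b$ are linearly
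independent. Hence $H^9(\K^3)$ has dimension three, and is spanned by the pullbacks of
$[\partial\beta]$ along the three codegeneracies. So $E_1^{3,9}=0$, and $[\partial\beta]$ is not a
$d_1$-boundary. Therefore
\[
d_2[x_1y_2x_3x_4]=\pm[\partial\beta]\neq0.\qedhere
\]
\end{proof}

\end{document}
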